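\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}

\title{Relative big polynomial rings via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cR$ be the graded inverse limit of the polynomial rings in $x_1, \ldots, x_n$ over the field of complex Laurent series. Snowden proved that $\cR$ is a polynomial algebra over the subring $\cR^{\flat}$ of elements with bounded denominators. We give a short, self-contained proof, by running a derivation argument of Erman, Sam, and Snowden over a base ring instead of a base field. The proof applies to every graded subalgebra that is closed under partial derivatives.
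\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Put $A=\bC[\![t]\!]$, and write $K=\bC(\!(t)\!)$ for its fraction field. We are concerned with three graded rings:
\begin{itemize}
\item The ring $\cR=\bigoplus_{d \ge 0} \cR_d$, where $\cR_d$ consists of all formal, possibly infinite, $K$-linear combinations of degree $d$ monomials in $x_1, x_2, \ldots$. This is the graded inverse limit of the rings $K[x_1, \ldots, x_n]$.
\item The ring $\cR^+ \subset \cR$ of elements whose coefficients all lie in $A$.
\item The ring $\cR^{\flat}=\cR^+[1/t] \subset \cR$ of elements with bounded denominators.
\end{itemize}
For a graded ring $S$, we write $S_+=\bigoplus_{d>0} S_d$. The aim of this paper is to give a simple proof of the main theorem of \cite{snowden}:

\begin{theorem}[Snowden] \label{mainthm}
Let $\{\xi_i\}_{i \in I}$ be any family of homogeneous elements of $\cR_+$ lifting a basis of $\cR_+/(\cR^{\flat}_+ + \cR_+^2)$. Then $X_i \mapsto \xi_i$ defines an isomorphism of graded $\cR^{\flat}$-algebras $\cR^{\flat}[X_i]_{i \in I} \to \cR$. Moreover, the natural map $\cR^{\flat}_+/(\cR^{\flat}_+)^2 \to \cR_+/\cR_+^2$ is injective.
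\end{theorem}

The \emph{strength} of a homogeneous element $f$ of a graded ring is the least $r$ such that $f=\sum_{k=1}^r g_kh_k$ with all $g_k$ and $h_k$ homogeneous of positive degree, or $\infty$ if there is no such $r$; the notion comes from \cite{ah}. In this language, the injectivity in Theorem~\ref{mainthm} says that an element of $\cR^{\flat}$ of infinite strength still has infinite strength in $\cR$.

Call a graded $K$-subalgebra of $\cR$ \emph{stable} if it is carried into itself by each partial derivative $\partial_j=\partial/\partial x_j$. Stability is the only property of $\cR^{\flat}$ that we use, and so we prove the following more general statement.

\begin{theorem} \label{mainthm2}
Let $K$ be any field of characteristic~$0$, define $\cR$ as above, and let $S$ be a stable subalgebra of $\cR$.
\begin{enumerate}
\item[(a)] If $\{\xi_i\}_{i \in I}$ are homogeneous elements of $\cR_+$ lifting a basis of $\cR_+/(S_+ + \cR_+^2)$, then $X_i \mapsto \xi_i$ defines an isomorphism of graded $S$-algebras $S[X_i]_{i \in I} \to \cR$.
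\item[(b)] The natural map $S_+/S_+^2 \to \cR_+/\cR_+^2$ is injective.
\end{enumerate}
\end{theorem}

The proof can be summarized as follows. Start with all of $S$, and adjoin the $\xi_i$ in order of degree. When $\xi_i$ is adjoined, its derivatives are already present, since they have smaller degree. An element that lies outside a stable subalgebra, but whose derivatives lie inside, is transcendental over that subalgebra (Lemma~\ref{lem:trans}). This gives (a). Setting the $\xi_i$ equal to zero retracts $\cR$ onto $S$, and this gives (b).

\subsection{Additional results}

The proof in \cite{snowden} also yields a statement about strength in $\cR^+$, which we recover in a few lines (Proposition~\ref{prop:plus}). In addition, Snowden asks in \cite[\S 1.4]{snowden} whether $A$ can be replaced by any domain with perfect fraction field. The answer is yes in characteristic~$0$ (Proposition~\ref{prop:domain}), and no in general (Example~\ref{ex:charp}). None of this is used to prove the two theorems above.

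\subsection{Relation to earlier work}

Erman, Sam, and Snowden \cite{ess} proved that $\cR$ and $\cR^{\flat}$ are polynomial algebras over $K$. Given this, Theorem~\ref{mainthm} reduces to its injectivity statement, and that is the route taken in \cite{snowden}. There, injectivity is obtained from a comparison of heights of ideals in the two rings, a Nakayama-type lemma for submodules of infinite products, and a finiteness theorem for $t$-adic saturations. We go in the opposite direction, deducing injectivity from relative polynomiality. We need none of these tools, nor do we need to know that either ring is polynomial over $K$.

The closest antecedent of our proof is that of \cite[Theorem~2.2]{ess}, which gives the case $S=K$ of Theorem~\ref{mainthm2}. The ordering of generators by degree and the computation in Lemma~\ref{lem:trans} are both taken from there. Our contribution is the observation that this computation requires the coefficient algebra only to be stable, and not to be generated in low degrees. One can therefore put the whole of $\cR^{\flat}$ into the coefficients from the outset, and never compare its generators with those of $\cR$. The lemma is also a graded form of the classical fact that, in characteristic~$0$ and in the absence of new constants, a new antiderivative is transcendental; see \cite[Chapter~III]{kaplansky}.

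We mention two other related results. Bik, Draisma, Lampert, and Ziegler \cite[\S 1.3]{bdlz}, building on \cite{bde}, show that a form of bounded strength in finitely many variables is a polynomial in a bounded number of its derivatives. Their proof uses equations for varieties of tensors, and gives explicit bounds. Theorem~\ref{mainthm2} implies a qualitative counterpart (Proposition~\ref{prop:deriv}). Zhou \cite[Corollary~6.2]{zhou} proves an analog of Theorem~\ref{mainthm2}(a) for commutative coideal subalgebras of connected Hopf algebras.

\subsection{Outline}

The transcendence lemma is proved in \S \ref{s:trans}, and both theorems are deduced from it in \S \ref{s:main}. These two sections rely on no outside results. The additional results are in \S \ref{s:more}.

\section{A transcendence lemma} \label{s:trans}

In this section and the next, $K$ is any field of characteristic~$0$. The operator $\partial_j$ acts on $\cR$ term by term. It is a $K$-linear derivation that lowers degree by one. We will use the following fact:
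\begin{itemize}
\item[$(\ast)$] If $f \in \cR$ satisfies $\partial_j f=0$ for all $j$, then $f \in K$.
\end{itemize}
Indeed, if a monomial $x^{\alpha}$ with $\alpha_j>0$ has coefficient $c \ne 0$ in $f$, then $x^{\alpha}/x_j$ has coefficient $\alpha_j c \ne 0$ in $\partial_j f$.

\begin{lemma} \label{lem:trans}
Let $B$ be a stable subalgebra of $\cR$, and let $\xi \in \cR$ be a homogeneous element such that $\xi \notin B$ and $\partial_j \xi \in B$ for all $j$. Then $\xi$ is transcendental over $B$, that is, the $B$-algebra map $B[X] \to \cR$ sending $X$ to $\xi$ is injective.
\end{lemma}

\begin{proof}
Grade $B[X]$ using the grading of $B$ together with $\deg(X)=\deg(\xi)$. The kernel is then a homogeneous ideal. Suppose it is non-zero, and choose a non-zero homogeneous element $\sum_{k=0}^n a_kX^k$ of the kernel whose degree in this grading is minimal. Here $a_n \ne 0$, and necessarily $n \ge 1$. Applying $\partial_j$ to the equation $\sum_{k=0}^n a_k \xi^k=0$ gives
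\begin{displaymath}
(\partial_j a_n)\, \xi^n + \sum_{k=0}^{n-1} \big( \partial_j a_k + (k+1)\, a_{k+1}\, \partial_j \xi \big)\, \xi^k = 0.
\end{displaymath}
By our hypotheses, the coefficients here belong to $B$. This is a homogeneous relation of smaller degree, and so all its coefficients vanish, for every $j$.

The coefficient of $\xi^n$ shows that $a_n \in K$, by $(\ast)$. The coefficient of $\xi^{n-1}$ is therefore $\partial_j(a_{n-1}+na_n\xi)$, and so $a_{n-1}+na_n\xi \in K$, again by $(\ast)$. Since $na_n$ is a non-zero scalar, it follows that $\xi \in B$, a contradiction.
\end{proof}

\section{Proof of the main theorem} \label{s:main}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
(a) We first note that, for all $d \ge 0$,
\begin{equation} \label{eq:gen}
\cR_d \subset S[\, \xi_i : \deg(\xi_i) \le d \,].
\end{equation}
This is clear for $d=0$. For $d>0$, an element of $\cR_d$ is the sum of a $K$-linear combination of $\xi_i$'s of degree $d$, an element of $S_d$, and finitely many products of homogeneous elements of degree $<d$. So \eqref{eq:gen} follows by induction, and the $\xi_i$ generate $\cR$ over $S$.

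It remains to show that $\{\xi_i\}_{i \in J}$ is algebraically independent over $S$ for each finite set $J \subset I$. We use induction on the size of $J$, the empty case being trivial. Choose $m \in J$ for which $d=\deg(\xi_m)$ is maximal, and put
\begin{displaymath}
B = S[\, \xi_i : i \in I \setminus \{m\},\ \deg(\xi_i) \le d \,].
\end{displaymath}
We check the hypotheses of Lemma~\ref{lem:trans} for $B$ and $\xi_m$.
\begin{itemize}
\item By \eqref{eq:gen}, $B$ contains $\cR_e$ for all $e<d$. Thus $\partial_j \xi_i \in B$ whenever $\deg(\xi_i) \le d$, and in particular $\partial_j \xi_m \in B$.
\item Since also $\partial_j S \subset S$, each $\partial_j$ maps the generators of $B$ into $B$. Thus $B$ is stable.
\item The image of $B_+$ in $\cR_+/(S_+ + \cR_+^2)$ lies in the span of the images of the $\xi_i$ with $i \ne m$. Thus $\xi_m \notin B$.
\end{itemize}
Hence $\xi_m$ is transcendental over $B$. The $\xi_i$ with $i \in J \setminus \{m\}$ belong to $B$, and are algebraically independent over $S$ by induction. So $\{\xi_i\}_{i \in J}$ is algebraically independent over $S$.

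(b) A family $\{\xi_i\}$ as in (a) exists, since $\cR_+/(S_+ + \cR_+^2)$ is a graded vector space. By (a), there is a homomorphism of graded $S$-algebras $\pi \colon \cR \to S$ sending each $\xi_i$ to~$0$. If $f \in S_+ \cap \cR_+^2$, then $f=\pi(f) \in \pi(\cR_+)^2=S_+^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The coefficients of $\partial_j f$ are integer multiples of coefficients of $f$. Thus $t^n f \in \cR^+$ implies $t^n \partial_j f \in \cR^+$. The graded $K$-subalgebra $\cR^{\flat}$ is therefore stable, and Theorem~\ref{mainthm2} applies with $S=\cR^{\flat}$.
\end{proof}

\section{Additional results} \label{s:more}

We begin with the integral form of the statement on strength, which is established in \cite[\S 6]{snowden}. Here $A=\bC[\![t]\!]$ and $K=\bC(\!(t)\!)$.

\begin{proposition} \label{prop:plus}
A homogeneous element of $\cR^+$ with finite strength in $\cR$ has finite strength in $\cR^+$.
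\end{proposition}

\begin{proof}
By Theorem~\ref{mainthm}, such an element has finite strength in $\cR^{\flat}$, and so its product with some power of $t$ has finite strength in $\cR^+$. It thus suffices to show that if $f \in \cR^+$ is homogeneous and $tf$ has finite strength in $\cR^+$, then so does $f$.

Write $tf=\sum_{k=1}^r g_kh_k$ with $g_k,h_k \in \cR^+$ homogeneous of positive degree. Write $g_k=g_k^0+tg_k'$ and $h_k=h_k^0+th_k'$, where $g_k^0$ and $h_k^0$ have coefficients in $\bC$, and $g_k',h_k' \in \cR^+$. Setting $t=0$ gives $\sum_{k=1}^r g_k^0h_k^0=0$, and hence $f=\sum_{k=1}^r (g_k^0h_k'+g_k'h_k)$.
\end{proof}

Next is the counterpart of the result of \cite{bdlz} mentioned in the introduction. Here $K$ is any field of characteristic~$0$.

\begin{proposition} \label{prop:deriv}
Let $f \in \cR$ be homogeneous of finite strength. Then $f$ belongs to the $K$-algebra $D$ generated by its iterated partial derivatives of positive order.
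\end{proposition}

\begin{proof}
The algebra $S=D[f]$ is stable, and so $f \in S_+^2$ by Theorem~\ref{mainthm2}(b). Thus $f$ is a sum of products of homogeneous elements of $S$ of degree $<\deg(f)$. All such elements lie in $D$.
\end{proof}

Finally, let $A$ be an arbitrary domain with fraction field $K$. Define $\cR$ as before, and let $\cR^{\flat}$ consist of those $f \in \cR$ for which some non-zero $a \in A$ multiplies every coefficient of $f$ into $A$.

\begin{proposition} \label{prop:domain}
Theorem~\ref{mainthm} holds for every domain $A$ of characteristic~$0$.
\end{proposition}

\begin{proof}
A common denominator for the coefficients of $f$ is also one for those of $\partial_j f$. So $\cR^{\flat}$ is stable, and Theorem~\ref{mainthm2} applies.
\end{proof}

\begin{example} \label{ex:charp}
In characteristic $p$, it is not enough to assume that $K$ is perfect. Let $K$ be the perfect closure of $\bF_p(u_1,u_2,\ldots)$. Let $A \subset K$ be the $\bF_p$-span of the finite products $\prod_i u_i^{e_i}$ in which each $e_i \in \bZ[1/p]$ is either $0$ or at least $1$. This is a subring, and its fraction field is $K$ since $u_i^e=u_i^{1+e}/u_i$.

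Put $f=\sum_{i \ge 1} u_i^{1/p}x_i$. A non-zero $a \in A$ involves only finitely many of the $u_i$, and $au_i^{1/p} \notin A$ for all other $i$. Thus $f \notin \cR^{\flat}$. However, $f^p=\sum_{i \ge 1} u_ix_i^p$ does belong to $\cR^{\flat}$. In a polynomial algebra over a domain, the $p$th power of a non-constant element is non-constant. Hence $\cR$ is not a polynomial algebra over $\cR^{\flat}$.
\end{example}

\end{document}
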